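\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tG}{\tilde{\Gamma}}

\begin{document}
\title[Unramified $SL_2(p)$-extensions]{Unramified extensions of quadratic number fields with Galois group $SL_2(p)$, $p\le 19$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p=11,13,17,19$, we show that infinitely many imaginary quadratic fields have an everywhere unramified Galois extension with group $SL_2(p)$. With earlier work, this covers $SL_2(q)$ for all odd prime powers $q<23$. We also obtain infinitely many real quadratic fields for each of $SL_2(7)$, $SL_2(11)$, $SL_2(13)$ and $SL_2(7)\times C_3$.
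\end{abstract}
\maketitle

\section{Introduction and main results}

We study the finite groups which occur as Galois groups of unramified extensions of quadratic number fields. Throughout, ``everywhere unramified'' includes the archimedean primes. The following is generally expected; see \cite{Wood} for quantitative heuristics.

\begin{conjecture}\label{conj}
Every finite group is the Galois group of an everywhere unramified extension of each of infinitely many quadratic number fields.
\end{conjecture}

A group generated by involutions can be approached by realizing it over $\qq$ with inertia groups of order $2$ and applying Abhyankar's lemma. K\"onig, Neftin and Sonn \cite{KNS} treat $PSL_2(7)$, $PSL_2(11)$ and several other groups in this way. For $SL_2(q)$ with $q$ odd this is impossible, since the only involution is central. To our knowledge, Conjecture \ref{conj} appears in the literature for four of these groups. The solvable case $q=3$ goes back to Serre (see \cite[Section 1]{K7}). K\"onig proved the case $q=7$ in \cite{K7}, and afterwards the cases $q=5$ in \cite{K5} and $q=9$ in \cite{K9}. His construction for $q=7$ gives only imaginary quadratic fields. Our main result is the following.

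\begin{theorem}\label{thm:main}
\leavevmode
\begin{itemize}
\item[a)] For each $p\in\{7,11,13,17,19\}$, infinitely many imaginary quadratic fields have an everywhere unramified Galois extension with group $SL_2(p)$.
\item[b)] For each $p\in\{7,11,13\}$, so do infinitely many real quadratic fields.
\end{itemize}
\end{theorem}

Thus Conjecture \ref{conj} holds for $SL_2(q)$ for every odd prime power $q<23$. For $p=13,17,19$, we know of no earlier proof even for the quotient $PSL_2(p)$. We do not reach all odd $q$; see Remark \ref{rem:limits}.

The method also solves a problem raised in the final remark of \cite{K7}.

\begin{theorem}\label{thm:c3}
Infinitely many imaginary and infinitely many real quadratic fields have an everywhere unramified Galois extension with group $SL_2(7)\times C_3$.
\end{theorem}

No explicit polynomials are needed. The only computation is the list of orbits in Table \ref{tab}, which can be checked by hand.

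\section{The setting and some further motivation}\label{sec:setting}

For $p$ as in Theorem \ref{thm:main}, put $G=SL_2(p)$, $\Gamma=PGL_2(p)$ and
\[
\tG=\Bigl\{\xi M:\ M\in GL_2(p),\ \xi\in\ff_{p^2}^\times,\ \det(\xi M)=\Bigl(\tfrac{\det M}{p}\Bigr)\Bigr\}.
\]
For Theorem \ref{thm:c3}, take $p=7$ and $G=SL_2(7)\times C_3$, and replace $\Gamma$ and $\tG$ by their fiber products with $S_3$ over $C_2$.

In both cases $\Gamma$ has trivial center, its commutator subgroup $\Gamma^+$ has index $2$, and $\tG$ is a central extension of $\Gamma$ by $\{\pm1\}$ in which $\Gamma^+$ has preimage $G$. We call elements of $\Gamma^+$ or $G$ \emph{inner}, and the remaining ones \emph{outer}. Outer involutions of $\Gamma$ lift to involutions, and inner ones lift to elements of order $4$.

As in \cite{K7}, we look for $\tG$-extensions $L/\qq$ in which every nontrivial inertia group is generated by an outer involution. Then $L$ is an unramified $G$-extension of the quadratic field $L^G$. In \cite{K7} these come from rigid covers with three branch points, and the removal of the ramification at $p$ uses an argument special to small $p$. We start instead from covers of the following kind, for which the fiber at infinity takes care of all bad primes at once.

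\begin{definition}
A $\qq$-regular $\Gamma$-extension $N/\qq(t)$ is \emph{suitable} if
\begin{itemize}
\item[i)] it has exactly three finite branch points, each with inertia group generated by an outer involution, and
\item[ii)] at $t=\infty$, the ramification index is $e\in\{4,6\}$ and the decomposition group is dihedral of order $2e$.
\end{itemize}
\end{definition}

Two tasks arise. The first is to remove the obstruction to lifting from $\Gamma$ to $\tG$. Killing a Brauer class with four poles by a rational base change is an idea of Mestre \cite{Mes}. In Section \ref{sec:crit} we give a base change which also removes the ramification at infinity, in the manner of the pullbacks of \cite{KNS,K7}.

The second task is to find suitable extensions, which correspond to rational points on a Hurwitz curve. The description of such curves by Markoff-type equations is known, see \cite{MW,Chen}, and their cusps and elliptic points are studied by Chen \cite{Chen,Chen2}. Condition ii) forces us to pass to a cover of these curves. For $p=17,19$ this cover has genus $1$, and we find a rational point which is not a cusp by means of a translation of order $3$.

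\section{Prerequisites}

\subsection{Specializations}
We write $\Gal_F$ for the absolute Galois group of a field $F$. In the following proposition, a) is from \cite[Prop.\ 4.2]{Beck}, b) is Krasner's lemma, and c) is Hilbert's irreducibility theorem with weak approximation \cite[Chapter 3]{Serre}.

\begin{proposition}\label{prop:spec}
Let $N/\qq(t)$ be a $\qq$-regular Galois extension with group $H$, and let $N_{t_0}$ denote its specialization at a non-branch point $t_0$.
\begin{itemize}
\item[a)] There is a finite set $\mathcal S$ of primes such that, for all $\ell\notin\mathcal S$ and all $t_0\in\qq$, every inertia group at $\ell$ of $N_{t_0}/\qq$ lies in an inertia group of $N/\qq(t)$.
\item[b)] For $\ell\le\infty$, the conjugacy class of the specialized homomorphism $\Gal_{\qq_\ell}\to H$ is a locally constant function of $t_0\in\pp^1(\qq_\ell)$.
\item[c)] Given a number field $M$, the $t_0\in\qq$ for which $N_{t_0}/\qq$ has group $H$ and is linearly disjoint from $M$ are dense in $\prod_{\ell\in S}\pp^1(\qq_\ell)$, for any finite set $S$ of places.
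\end{itemize}
\end{proposition}

For real $t_0$, let $c(t_0)\in H$ be the image of complex conjugation, defined up to conjugacy. The fiber at $t_0$ is \emph{totally real} if $c(t_0)=1$. We use two classical facts (cf.\ \cite[Section I.10]{MM}).
\begin{itemize}
\item[(R1)] The values of $c$ on the two sides of a real branch point have representatives whose product generates an inertia group at this point.
\item[(R2)] Let $c_0,\dots,c_3\in H$ satisfy $c_i^2=1$, and assume that the $g_i=c_{i-1}c_i$ generate $H$. Then there is a regular $H$-extension of $\rr(t)$ with branch cycles $g_1,g_2,g_3$ at three real points and $(g_1g_2g_3)^{-1}$ at $\infty$, for which $c$ takes the values $c_0,\dots,c_3$ on the four intervals.
\end{itemize}

\subsection{Embedding problems}
Let $F$ have characteristic $0$. A homomorphism $\varphi:\Gal_F\to\Gamma$ lifts to $\tG$ if and only if the pullback $\alpha\in H^2(\Gal_F,\{\pm1\})=\Br(F)[2]$ of the extension class vanishes.

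Suppose that $F=\qq(t)$ and that the finite branch points of $\varphi$ are the roots of a monic separable polynomial $P$. Put $A=\qq[t]/(P)=\qq[\theta]$, and let $\beta\in A^\times$ represent the residues of $\alpha$ at these points; it may be multiplied by any square. By Faddeev's exact sequence \cite[Section 6.4]{GS},
\begin{equation}\label{eq:fad}
\alpha=\alpha_0+\mathrm{Cor}_{A(t)/\qq(t)}(\beta,\,t-\theta)\qquad\text{with }\alpha_0\in\Br(\qq).
\end{equation}

\subsection{Hurwitz curves}\label{sec:hur}
Fix an outer element $g\in\Gamma$ of order $e\in\{4,6\}$ and a dihedral subgroup $D$ of order $2e$ containing $I=\langle g\rangle$. Let $T$ be the centralizer of $g$. Let $\mathcal N$ be the set of triples $(g_1,g_2,g_3)$ of outer involutions which generate $\Gamma$ and have product $g$. The group $T$ acts freely on $\mathcal N$ by conjugation. Put
\[\Omega=\mathcal N/T,\qquad \Omega^*=\mathcal N/I.\]
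The braid group $B_3$ acts on $\mathcal N$ by
\[
Q_1(g_1,g_2,g_3)=(g_1g_2g_1,g_1,g_3),\qquad Q_2(g_1,g_2,g_3)=(g_1,g_2g_3g_2,g_2).
\]
Put $R=Q_1Q_2$ and $W=RQ_1$. Then $R(g_1,g_2,g_3)=(gg_3g^{-1},g_1,g_2)$, and $W^2=R^3$ acts as conjugation by $g$. So $B_3/\langle R^3\rangle\cong PSL_2(\mathbb Z)$ acts on $\Omega^*$ and $\Omega$.

Let $U$ be the variety of separable cubics $P=t^3+a_1t+a_0$. The classes involved are rational and $Z(\Gamma)=1$. Hence, by \cite{FV}, there is a finite \'etale cover $\mathcal H\to U$ over $\qq$ with monodromy set $\Omega$ which is a fine moduli space for the connected $\Gamma$-covers of $\pp^1$ with these inertia classes at the roots of $P$ and at $\infty$.

Let $\mathcal H^*\to\mathcal H$ be the finite \'etale cover over $\qq$ which also records a $D$-orbit of points above $\infty$ with stabilizer $I$. Exactly one point of such an orbit has branch cycle $g^{-1}$. Reading off the triple from a base point next to it shows that $\mathcal H^*\to U$ has monodromy set $\Omega^*$.

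The group $\Gm$ acts on these varieties by scaling $t$, and $U/\Gm$ is the $j$-line. Completing the quotients gives smooth projective curves over $\qq$,
\[X^*\longrightarrow X\longrightarrow\pp^1_j.\]
They are branched only over $j=0,1728,\infty$, with local monodromy given by $R$, $W$, $Q_1$ on $\Omega^*$ and $\Omega$. The \emph{cusps} are the points above $\infty$, that is, the cycles of $Q_1$. The \emph{elliptic points} of $X$ are the points given by fixed points of $R$.

To a cusp is attached, compatibly with $\Gal_\qq$, an admissible cover in which the first two branch points have come together \cite{BR}. Its component through the marked point above $\infty$ is a $\langle g_3,g\rangle$-cover with branch cycles $(g_1g_2,g_3,g^{-1})$. With the branch cycle lemma, this gives:
\begin{itemize}
\item[(C1)] The set of cusps of $X^*$ with $g_3\in D$ is stable under $\Gal_\qq$.
\item[(C2)] At a rational cusp of $X$, the element $g_1g_2$ is conjugate to every generator of $\langle g_1g_2\rangle$.
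\end{itemize}

\begin{lemma}\label{lem:points}
\leavevmode
\begin{itemize}
\item[a)] If $X^*$ has a rational point which is not a cusp, then a suitable extension exists.
\item[b)] Assume that $X^*\cong\pp^1_\qq$, that $[T:I]$ is odd, and that $(g_2g_3)^2=1$ for some triple in $\mathcal N$. Then some suitable extension has a totally real fiber.
\end{itemize}
\end{lemma}
\begin{proof}
a) The reduced fiber of $\mathcal H^*$ over the point is a torsor under some $\Gm/\mu_n\cong\Gm$, so it has a rational point by Hilbert's Theorem 90. This gives a regular $\Gamma$-extension whose decomposition group at $\infty$ lies between $I$ and $D$. The residue field there contains $\zeta_e$, so this group is $D$.

b) Apply (R2) to $(c_0,\dots,c_3)=(g_1,1,g_2,g_2g_3)$. It shows that the open subset of $\mathcal H(\rr)$ formed by covers with a totally real fiber is nonempty. So is its preimage in $\mathcal H^*(\rr)$, because the degree $[T:I]$ is odd. This preimage is stable under $\rr^\times$, and $\mathcal H^*$ is a $\Gm$-torsor over $X^*$ away from $j=0,1728,\infty$. It thus contains all real points above some interval of $X^*(\rr)$. Apply the proof of a) to a rational point of this interval.
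\end{proof}

\section{From suitable extensions to unramified extensions}\label{sec:crit}

\begin{proposition}\label{prop:crit}
If there is a suitable $\Gamma$-extension $N/\qq(t)$, then infinitely many imaginary quadratic fields have an everywhere unramified $G$-extension. If $N$ has a totally real fiber, then so do infinitely many real quadratic fields.
\end{proposition}

\begin{proof}
Let $\varphi:\Gal_{\qq(t)}\to\Gamma$ correspond to $N$, and use the notation of \eqref{eq:fad}.

\emph{Step 1: The place at infinity.} The inertia generator at $\infty$ is a product of three outer elements, hence outer. So the dihedral decomposition group contains an outer involution $\tau$ outside the inertia group. The fixed field of $\tau$ in the completion of $N$ is totally ramified of degree $e$ over $\qq((1/t))$. After scaling $t$, it equals $\qq((u))$ with $u^e=1/t$. The completion itself is $k((u))$, where $k=\qq(\zeta_e)$ is imaginary quadratic.

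\emph{Step 2: A base change.} Let $\lambda:A\to\qq$ be the coefficient of $\theta^2$ in the basis $1,\theta,\theta^2$. The squares of units span $A$, so we may assume $\lambda(\beta)\ne0$. Define $\gamma\in A$ and $m,a,b\in\qq$ by
\[
\gamma=\frac{\beta^2}{4}-\frac{\theta^2}{4\beta},\qquad m=-\frac{\lambda(\gamma)}{\lambda(\beta)},\qquad m\beta+\gamma=a-b\theta,
\]
and put
\[F(s)=\frac{(s^2+m)^2+a}{s+b}.\]
Expanding the right-hand side verifies the identity
\begin{equation}\label{eq:norm}
(s+b)\bigl(F(s)-\theta\bigr)=\Bigl(s^2+m+\frac\beta2\Bigr)^2-\beta\Bigl(s+\frac{\theta}{2\beta}\Bigr)^2 .
\end{equation}
Substitute $s=w^e-b$ and $t=f(w):=F(w^e-b)$, and let $\psi$ be the restriction of $\varphi$ to $\Gal_{\qq(w)}$.

All poles of $f$ have order divisible by $e$. By Abhyankar's lemma, every nontrivial inertia group of $\psi$ is therefore generated by an outer involution. Moreover $f(w)=w^{3e}(1+O(1/w))$ is an $e$-th power in $\qq((1/w))$, so this field contains $\qq((u))$. Hence $\psi$ is unramified at $w=\infty$, and is given there by $\Gal(k/\qq)\cong\langle\tau\rangle$.

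As $e$ is even, \eqref{eq:norm} shows that the symbol $(\beta,f(w)-\theta)$ vanishes. By \eqref{eq:fad}, the obstruction to lifting $\psi$ is the constant class $\alpha_0$. It vanishes over $\qq((1/w))$, since $\tau$ lifts to an involution $\tilde\tau$. Thus $\alpha_0=0$, and $\psi$ has a lift $\tilde\psi:\Gal_{\qq(w)}\to\tG$.

\emph{Step 3: Regularity.} The quadratic subextension of $N/\qq(t)$ has genus $1$, so it is not contained in $\overline\qq(w)$. The group $H=\varphi(\Gal_{\overline\qq(s)})$ has index dividing $\deg F\in\{3,4\}$. It therefore contains $PSL_2(p)$, and it is not contained in $\Gamma^+$. If $H\neq\Gamma$, we are in the case of Theorem \ref{thm:c3} and $[\Gamma:H]=\deg F=3$. Then $F$ is a polynomial, so the inertia generator at $\infty$ acts on $\Gamma/H$ as a $3$-cycle. But outer elements act as transpositions. Hence $H=\Gamma$.

As $\overline\qq(w)/\overline\qq(s)$ is cyclic, $\psi(\Gal_{\overline\qq(w)})$ contains $\Gamma^+$, and so equals $\Gamma$. Finally $\tilde\psi(\Gal_{\overline\qq(w)})=\tG$, because lifts of inner involutions have square $-1$.

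\emph{Step 4: Specialization.} Twist $\tilde\psi$ by the quadratic character of the product of those monic irreducible polynomials in $\qq[w]$ at which its inertia group is $\{\pm1\}$. Then substitute $w=v^2$, which makes it unramified at $\infty$. Its specialization at $v=\infty$ takes values in $\langle\tilde\tau\rangle\times\{\pm1\}$, and after a constant quadratic twist it has image $\langle\tilde\tau\rangle$. The argument of Step 3 applies equally to $\overline\qq(v)$. So we have a regular $\tG$-extension of $\qq(v)$ whose nontrivial inertia groups are generated by outer involutions.

Apply Proposition \ref{prop:spec} to it, with $v_0\in\qq$ close to $\infty$ at all $\ell\in\mathcal S$. We obtain $\tG$-extensions $L/\qq$ in which all inertia groups at finite primes meet $G$ trivially. Then $L/L^G$ is unramified at all finite primes. If $v_0$ is also large in $\rr$, complex conjugation is conjugate to $\tilde\tau$, and $L^G$ is imaginary. By Proposition \ref{prop:spec}c), infinitely many fields $L^G$ occur.

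\emph{Step 5: Real quadratic fields.} Assume that $N$ has a totally real fiber. By Step 1, $c(t)$ is outer for $t\gg0$. By (R1), it alternates between outer and inner at the finite real branch points, and it is nontrivial on both unbounded intervals because $e>2$. So $P$ has three real roots $\theta_1>\theta_2>\theta_3$, and $c(t)=1$ exactly on $(\theta_2,\theta_1)$. The element $c(t)$ is an inner involution exactly for $t<\theta_3$, so these are the points where $\alpha$ specializes to a nonzero element of $\Br(\rr)$. Write $\xi_i$ for the image of $\xi\in A$ under $\theta\mapsto\theta_i$. Then \eqref{eq:fad} gives $\beta_1,\beta_2>0>\beta_3$.

Multiplying $\beta$ by a square before Step 2, we may take $\beta_1$ close to $1$, $\beta_3$ close to $-1$, and $\beta_2$ very large. Since $\lambda(\xi)=\sum_i\xi_i/P'(\theta_i)$, we get $\lambda(\beta)\ne0$ and $m=-\beta_2/4+O(1)$. Thus $s^2+m+\beta_1/2$ has two real roots, and at one of them $s+\theta_1/(2\beta_1)\ne0$. For $s\neq-b$ near this root, \eqref{eq:norm} gives
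\[(s+b)(F(s)-\theta_1)<0\le(s+b)(F(s)-\theta_3).\]
Hence $s+b>0$ and $F(s)<\theta_1$. As $F(s)\to+\infty$ for $s\to+\infty$, there is an interval $J$ of real $v$ on which $\theta_2<f(v^2)<\theta_1$.

On $J$, complex conjugation maps to $1$ or $-1$ in $\tG$. In the latter case, twist by the character of $k/\qq$. This changes the sign, and at $v=\infty$ it only replaces $\tilde\tau$ by the outer involution $-\tilde\tau$. Now specialize as in Step 4, but with $v_0\in J$. The fields $L$ are then totally real.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\Gamma=PGL_2(p)$, and choose $e$ and $\kappa$ as follows. The last three lines are established below.
\[
\begin{array}{l|ccccc}
p&7&11&13&17&19\\\hline
e&6&4&4&6&6\\
\kappa&1&2&2&1&1\\
|T|&6&12&12&18&18\\\hline
|\Omega|&18&32&32&54&108\\
\text{cusps of }X&5&6&6&9&18\\
\text{elliptic points of }X&0&2&2&3&3
\end{array}
\]
In each case $\nu=4-\kappa$ is a nonsquare modulo $p$. The elements of order $e$ are those with $\tr^2/\det=\nu$, so they form one class of outer elements. The group $T$ is cyclic of order $p\pm1$, and the normalizer of any nontrivial subgroup of $T$ is the dihedral group $N_\Gamma(T)$ of order $2|T|$.

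\subsection{The curve $X$}
Given outer involutions $g_i$ with lifts $v_i\in\tG$, put
\[x=\tr(v_1v_2),\qquad y=\tr(v_2v_3),\qquad z=xy-\tr(v_1v_3).\]
The triple $(x,y,z)$ is well defined up to changing two signs, and from now on we consider triples modulo such changes. Using $v_iv_jv_i=\tr(v_iv_j)v_i-v_j$, one finds
\[
Q_1(x,y,z)=(x,xy-z,y),\quad R(x,y,z)=(z,x,y),\quad W(x,y,z)=(y,x,xy-z).
\]

\begin{lemma}\label{lem:markoff}
These coordinates identify $\Omega$ with the set of solutions in $\ff_p^3\setminus\{0,\pm1\}^3$ of
\begin{equation}\label{eq:markoff}
x^2+y^2+z^2-xyz=\kappa,
\end{equation}
modulo changing two signs. The curve $X$ is geometrically connected of genus $0$.
\end{lemma}

\begin{proof}
Let $V$ be the $\ff_p$-space $\sqrt{-\nu}\cdot\mathfrak{sl}_2(\ff_p)$ with the form $\tr(vv')$. It has discriminant $2\nu$, and $O(V)=\Gamma\times\{\pm1\}$. The lifts of outer involutions are the $v\in V$ with $\tr(v^2)=2$. For three of them,
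\[
2\bigl(4-x^2-y^2-z^2+xyz\bigr)=\det\bigl(\tr(v_iv_j)\bigr)=-2\,\tr(v_1v_2v_3)^2 .
\]
As $\det(v_1v_2v_3)=-1$, the product $g_1g_2g_3$ is conjugate to $g$ if and only if \eqref{eq:markoff} holds. Conversely, a solution prescribes a Gram matrix of determinant $2\nu$. This is realized by a basis of $V$, unique up to $O(V)$. So the solutions classify all triples with product $g$ up to conjugacy, and it remains to see which triples generate $\Gamma$.

A solution in $\{0,\pm1\}^3$ is braid equivalent to $(1,0,0)$ or $(1,1,1)$. The $g_i$ then satisfy the Coxeter relations of type $A_2\times A_1$ or $A_3$, so they do not generate $\Gamma$. Before identifying signs, there are $6$ such solutions for $\kappa=1$ and $16$ for $\kappa=2$.

The cycles of $Q_1$ on the other solutions are listed in Table \ref{tab}. The list is complete, since summing over the conics $x=\mathrm{const}$ shows that \eqref{eq:markoff} has
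\[p^2+1+\Bigl(3+\bigl(\tfrac{\kappa}{p}\bigr)\Bigr)\bigl(\tfrac{-\nu}{p}\bigr)p=78,\ 144,\ 144,\ 222,\ 438\]
solutions respectively, and each listed triple accounts for four of them.

\begin{table}[ht]
\small
\[
\begin{array}{r|l}
p&\text{cycles of }Q_1\\\hline
7&(0\,|\,2),\ (1\,|\,1,3,2),\ (1\,|\,1,-2,-3),\ (2\,|\,0,2,-3,-1,1,3,-2),\ (3\,|\,1,1,2,-2)\\\hline
11&(0\,|\,2,3),\ (1\,|\,2,-2,-4),\ (2\,|\,0,3,-5,-2,1,4,-4,-1,2,5,-3),\\
&(3\,|\,0,2,-5,5,-2),\ (4\,|\,1,2,-4,4,-2),\ (5\,|\,2,2,-3,5,-5,3)\\\hline
13&(0\,|\,4,5),\ (1\,|\,3,-3,-6),\ (3\,|\,1,-3,3,-1,-6,-4,-6),\\
&(4\,|\,0,5,-6,-3,-6,5),\ (5\,|\,0,4,-6,5,5,-6,4),\ (6\,|\,1,3,4,-5,5,-4,-3)\\\hline
17&(0\,|\,3),\ (0\,|\,4,6),\ (3\,|\,0,3,-8,7,-5,-5,7,-8,3),\\
&(4\,|\,0,6,7,5,-4,-4,5,7,6),\ (5\,|\,5,5,3,-7,-4,4,7,-3),\ (6\,|\,0,4,7,4),\\
&(6\,|\,8,8,6,-6),\ (7\,|\,6,4,5,-3,8,8,-3,5,4),\ (8\,|\,6,6,8,7,-3,3,-7,-8)\\\hline
19&(0\,|\,2,4),\ (0\,|\,3,7),\ (1\,|\,1,8,7),\ (1\,|\,2,-3,-5),\ (1\,|\,4,-6,9),\\
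&(1\,|\,1,-7,-8),\ (1\,|\,2,5,3),\ (1\,|\,4,-9,6),\ (2\,|\,0,4,8,\dots,4\cdot18),\\
&(3\,|\,0,7,2,-1,-5,5,1,-2,-7),\ (4\,|\,0,2,8,-8,-2),\ (4\,|\,6,6,-1,9,-1),\\
&(5\,|\,1,2,9,5,-3),\ (5\,|\,2,1,3,-5,-9),\ (6\,|\,2,2,-9,1,-4,-6,6,4,-1,9),\\
&(7\,|\,0,3,2,-8,-1,1,8,-2,-3),\ (8\,|\,4,2,-7,-1,-1,-7,2,4,-8,8),\\
&(9\,|\,4,-1,6,-2,-5,-5,-2,6,-1)
\end{array}
\]
\caption{The symbol $(x\,|\,y_0,\dots,y_{l-1})$ denotes the cycle of length $l$ formed by the triples $(x,y_{i+1},y_i)$, where $y_{i+1}=xy_i-y_{i-1}$ (and $y_1=y_0$ if $l=1$). We call $\pm x$ its \emph{label}.}\label{tab}
\end{table}

If $\pm x$ labels only one cycle, then applying $R$ shows that all triples with a coordinate $\pm x$ lie in one $B_3$-orbit. Use this in turn with $x=2$ for $p=7,11$, with $x=3,4$ for $p=13$, with $x=7,3,4,8$ for $p=17$, and with $x=2,6,7$ for $p=19$. This joins all cycles, so the listed triples form a single orbit.

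This orbit contains a triple with $xy\ne0$ in a cycle of length greater than $4$. Since $g_i$ acts on $V$ as minus the reflection in $v_i$, the group $\langle g_1,g_2,g_3\rangle$ is irreducible on $V$. It therefore lies in no Borel subgroup and no normalizer of a torus. It contains outer elements, and $g_1g_2$ has order greater than $4$. By Dickson's classification of the subgroups of $PGL_2(p)$, it equals $\Gamma$. This proves the first assertion.

A fixed point of $W$ on $\Omega$ could be written as $(x,x,x^2/2)$. Then \eqref{eq:markoff} gives $(x^2-4)^2=4\nu$, which is impossible. The fixed points of $R$ are the triples $(x,x,x)$ with $3x^2-x^3=\kappa$ and $x\ne1$. There are none for $p=7$, and for $p=11,13,17,19$ they are given by
\[x\in\{-4,-5\},\qquad\{5,-3\},\qquad\{4,5,-6\},\qquad\{-2,-6,-8\}.\]
By the Riemann--Hurwitz formula, $X$ has genus
\[1+\tfrac1{12}|\Omega|-\tfrac13\#\{\text{elliptic points}\}-\tfrac12\#\{\text{cusps}\}=0.\qedhere\]
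\end{proof}

\subsection{The curve $X^*$}
For $p=7$ we have $X^*=X$. Otherwise $X^*\to X$ is geometrically a Galois cover with group $T/I\cong C_3$.

\begin{lemma}\label{lem:star}
For $p\ge11$, the cover $X^*\to X$ is ramified exactly at the elliptic points. For $p\le13$ we have $X^*\cong\pp^1_\qq$. For $p=17,19$, the curve $X^*$ has genus $1$ and has a rational point.
\end{lemma}

\begin{proof}
Consider a cycle of length $l$ of $B\in\{R,W,Q_1\}$ on $\Omega$. Then $B^l$ acts on a representing triple as conjugation by some $h\in T$, and the corresponding point of $X$ ramifies if and only if $h\notin I$. As $R^3=W^2$ gives $h=g$, only elliptic points and cusps can ramify.

At an elliptic point we have $h^3=g$, $g_2=hg_3h^{-1}$ and $g_1=h^2g_3h^{-2}$. The relation $g_1g_2g_3=g$ becomes $(h^{-1}g_3)^3=1$. So $\Gamma$ is a quotient of the triangle group of type $(2,3,\mathrm{ord}\,h)$. That group is solvable if $\mathrm{ord}\,h\le6$, whence $h\notin I$.

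Next note that $g_3\notin T$ for every triple in $\mathcal N$. Otherwise $g_1g_2$ would be a nontrivial element of $T$ inverted by $g_1$ and $g_2$, and all $g_i$ would lie in $N_\Gamma(T)$. At a cusp, $h$ commutes with $g_3$. Elements of $T$ of order greater than $2$ have centralizer $T$, so $h^2=1$ and $h\in I$. This proves the first assertion. It follows that $X^*$ is geometrically connected, of genus $0$ for $p\le13$ and of genus $1$ for $p=17,19$.

We have $x=0$ if and only if $g_1g_2=gg_3$ is an involution, that is, if and only if $g_3\in N_\Gamma(T)\setminus T$. In that case $hg_3h^{-1}=h^2g_3$ lies in $D$ for exactly one class $h\in T/I$. So the cusps of $X^*$ with $g_3\in D$ correspond bijectively to the cycles with label $0$.

For $p\le13$ there is one such cusp, which is rational by (C1). For $p=17,19$ there are two, and they form a rational divisor of degree $2$. The ramification points over $X$ form a rational divisor of degree $3$. By Riemann--Roch, the difference of these divisors is equivalent to a rational point.
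\end{proof}

The rational point just found might be a cusp, so a further argument is needed.

\begin{lemma}\label{lem:noncusp}
For $p=17,19$, the curve $X^*$ has a rational point which is not a cusp.
\end{lemma}

\begin{proof}
\emph{Step 1: The elliptic points.} Let $M$ be the residue field of an elliptic point of $X$, so that $[M:\qq]\le3$. As in Lemma \ref{lem:points}a), the point lifts to a $\Gamma$-cover over $M$, whose isomorphism class is fixed by $t\mapsto\zeta_3t$. Since $Z(\Gamma)=1$, the action of $\mu_3$ lifts uniquely to an action on the cover commuting with $\Gamma$. By uniqueness it is defined over $M$.

The quotient is a $\Gamma$-cover of the $t^3$-line over $M$. Its inertia generator $h$ at $\infty$ has a cube of order $6$, so $h$ has order $18$. The only powers of $h$ conjugate to $h$ are $h^{\pm1}$. By the branch cycle lemma, $M$ contains, and hence equals, the cyclic cubic field $\qq(\zeta_9+\zeta_9^{-1})$. Thus the three elliptic points are real and irrational, and $\Gal_\qq$ permutes them through $A_3$. They divide the circle $X(\rr)$ into three open arcs.

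\emph{Step 2: A translation.} Let $E_1,E_2,E_3\in X^*$ lie above the elliptic points. They are the fixed points of the deck group, so they form a subgroup when $E_1$ is taken as the origin. The translation $\mu$ with $\mu(E_1)=E_2$ therefore permutes them cyclically and commutes with the deck group. By Step 1, every Galois conjugate of $\mu$ is a translation inducing the same $3$-cycle. So $\mu$ is defined over $\qq$.

It induces an automorphism of $X$ which permutes the three arcs cyclically. Since $X^*(\qq)\ne\emptyset$, each arc contains the image of a rational point of $X^*$. It now suffices to find an arc without rational cusps.

\emph{Step 3: An arc without rational cusps.} View $X(\mathbb C)$ as a quotient of the extended upper half plane with its Farey tessellation. Each triangle corresponds to an $R$-orbit of triples $(x,y,z)$, and its vertices map to cusps with labels $\pm x,\pm y,\pm z$. By the formula for $W$, crossing the edge with labels $\pm x,\pm y$ replaces the third label by $\pm(xy-z)$.

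The elliptic point $(x,x,x)$ is the image of the center of a triangle. An axis of symmetry of this triangle is a geodesic through the center which joins a vertex with label $\pm x$ to a vertex with label $\pm(x^2-x)$. The function $j$ is real on this geodesic, and $j$ is a local coordinate over $\rr$ at the elliptic point. So the image of the geodesic lies in $X(\rr)$ near that point, and then everywhere by analytic continuation.

Take $(x,x')=(4,5)$ if $p=17$, and $(x,x')=(-2,-6)$ if $p=19$. Then $x^2-x=-x'$, and by Table \ref{tab} exactly one cusp $Z$ has label $\pm x'$. Hence both $(x,x,x)$ and $(x',x',x')$ are joined to $Z$ by paths in $X(\rr)$ which meet no other cusp. The union of these paths contains one of the three arcs. At $Z$, the element $g_1g_2$ has order $8$, respectively $10$, and the only powers conjugate to it are itself and its inverse. By (C2), $Z$ is not rational.
\end{proof}

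\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:star}, \ref{lem:noncusp} and \ref{lem:points}a), a suitable extension exists for each of the five primes. For $p\le13$, Lemma \ref{lem:points}b) applies as well, since $[T:I]\in\{1,3\}$ and $\Omega$ contains a triple with $y=0$. Both assertions now follow from Proposition \ref{prop:crit}.
\end{proof}

\section{Proof of Theorem \ref{thm:c3}}

\begin{proof}
Keep $g,\mathcal N,X$ as above for $p=7$, and view $S_3$ as the affine group of $\ff_3$. We apply Section \ref{sec:hur} to the fiber product of $PGL_2(7)$ and $S_3$, with the element $g'=(g,\,u\mapsto-u)$. Its centralizer is $\langle g'\rangle$, and the normalizer of $\langle g'\rangle$ is dihedral of order $12$. So the two Hurwitz curves coincide; call this curve $X'$.

Three transpositions $u\mapsto a_i-u$ have product $u\mapsto-u$ and generate $S_3$ if and only if $(a_1,a_2,a_3)$ is a nonzero vector in the plane $\Pi:a_1-a_2+a_3=0$. By Goursat's lemma, the monodromy set of $X'$ is
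\[\bigl(\mathcal N\times(\Pi\setminus\{0\})\bigr)/\langle g'\rangle.\]
On $\Pi$, the braids $Q_1,Q_2$ act as transvections and $g'$ acts as $-1$. Thus $X'\to X$ has degree $8$ and monodromy group contained in $SL_2(3)$. It is unramified outside the cusps, because $R$ and $W$ have no fixed points on $\Omega$.

For the four cusps of $X$ with nonzero label, the cycle length $l=3,3,7,4$ equals the order of $g_1g_2$. Hence $Q_1^l$ fixes the triple in $\mathcal N$, and the local monodromy is the $l$-th power of a transvection. It is trivial for $l=3$, and has cycle type $(3,3,1,1)$ for $l=7,4$. At the cusp with label $0$ we have $l=1$, and $Q_1$ moves the triple in $\mathcal N$ while $Q_1^2$ fixes it. So $Q_1$ acts on it as conjugation by $g^3$. The local monodromy is then minus a transvection, of cycle type $(6,2)$.

The monodromy group is thus generated by three elements of orders $3,3,6$ with product $1$, so it is nonabelian. Proper subgroups of $SL_2(3)$ of order divisible by $3$ are abelian. Hence the group is $SL_2(3)$, and $X'$ is geometrically connected. Its genus is $0$, as $-16+4+4+6=-2$. It has exactly one cusp with ramification index $2$ over the $j$-line. This cusp is rational, so $X'\cong\pp^1_\qq$.

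Finally, a triple in $\mathcal N$ with $y=0$, combined with the vector $(0,1,1)\in\Pi$, satisfies $(g_2g_3)^2=1$. The theorem follows from Lemma \ref{lem:points}b) and Proposition \ref{prop:crit}.
\end{proof}

\begin{remark}\label{rem:limits}
The proof of Proposition \ref{prop:crit} works for every prime $p\ge7$. The bound $p\le19$ comes from the search for rational points. The group $PGL_2(23)$ has no outer elements of order $4$ or $6$, and for larger $p$ the curve $X$ has degree about $p^2/4$ and cannot be expected to have small genus (cf.\ \cite{Chen}). For $p=17,19$, the proof of Lemma \ref{lem:points}b) would give real quadratic fields if $X^*(\qq)$ were dense in $X^*(\rr)$. We have not determined whether this is the case.
\end{remark}

\end{document}
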